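\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\O}{\Omega}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\into}{\int_\O}
\newcommand{\ddt}{\frac{\dd}{\dd t}}

\title{Rigid-plastic flow with inertia: \\ existence and nonuniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An incompressible rigid, perfectly plastic medium moves according to the Euler equations with an additional stress, which is confined to a yield set and is undetermined where the medium does not deform. The energy estimate does not prevent the convective term from concentrating, in any dimension. For general data, only solutions with a defect measure in the momentum balance were known.

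We prove that global weak solutions without defect exist for every initial velocity of finite energy, in every bounded open subset of $\R^d$, $d\ge2$. Their strain rate is integrable, they adhere to the boundary, and they obey the flow rule almost everywhere. Their kinetic energy decreases by at least a prescribed fraction $\theta<1$ of the plastic dissipation. For a dense set of data, we also find infinitely many solutions satisfying the Leray--Hopf energy inequality.
\end{abstract}

\maketitle

\section{Introduction}

Rigid perfect plasticity describes large plastic flows in which elastic strains are negligible. It goes back to {\sc Saint-Venant}, {\sc L\'evy}, and {\sc von Mises} \cite{Hill}, and it is also the model of a Bingham fluid without viscosity \cite{DL}. In a container $\O\subset\R^d$, the velocity $u$, the deviatoric stress $S$, and the pressure $\pi$ solve
\begin{equation}\label{momentum}
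\partial_tu+\div(u\otimes u)-\div S+\nabla\pi=0,\qquad \div u=0,\qquad u|_{\partial\O}=0,\qquad u(0)=u_0 .
\end{equation}
The material is specified by a compact convex yield set $K$ of deviatoric tensors, with support function $F(A)=\max_{S\in K}S:A$. The stress and the strain rate $Du=(\nabla u+\nabla u^\top)/2$ are related by the flow rule
\begin{equation}\label{flow}
S\in K,\qquad S:Du=F(Du),
\end{equation}
that is, $S\in\partial F(Du)$. For the von Mises criterion $K$ is a ball, of radius $\sigma_y$ say, and $S=\sigma_yDu/|Du|$ wherever $Du\ne0$.

The energy balance bounds $u$ in $L^\infty_tL^2_x$ and $Du$ in $L^1_tL^1_x$. These bounds leave two obstacles to an existence theory. First, they give no compactness in $L^2$: the space $BD$ of fields of bounded deformation embeds in $L^2$ only for $d=2$, and then not compactly. Second, a limit of approximate solutions may slip at the boundary and have a singular strain rate, which cannot in general be multiplied by a merely bounded stress.

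Problem \eqref{momentum}--\eqref{flow} is the case $p=1$ of the power law $S=|Du|^{p-2}Du$. {\sc Diening, R\r{u}\v{z}i\v{c}ka, and Wolf} \cite{DRW} proved the existence of weak solutions for $p>2d/(d+2)$; see \cite{BGMS} for multivalued laws. In the range $1<p<2d/(d+2)$, which is empty in the plane, {\sc Burczak, Modena, and Sz\'ekelyhidi} \cite{BMS} constructed periodic solutions for every datum by convex integration. These satisfy no energy inequality and attain the datum only weakly in $L^2$. They also obtained nonunique Leray--Hopf solutions for data produced by their scheme. For $p=1$, planar flows without walls and with regular data can be treated by means of an $H^1$ estimate \cite{Lions,LM}. For general data, {\sc Abbatiello and Feireisl} \cite{AF} constructed dissipative solutions, in which $Du$ is a measure and the momentum balance contains an unknown measure-valued Reynolds stress.

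We solve here the existence problem for \eqref{momentum}--\eqref{flow} without any such relaxation. Let $d\ge2$ and let $\O$ be any bounded open set. Our results are as follows.

\begin{itemize}
\item {\bf (Theorem \ref{thm:ex})} For every solenoidal $u_0$ of finite energy and every $\theta\in(0,1)$ there is a global weak solution, with $u(t)\in W^{1,1}_0$ for a.e.\ $t$, such that \eqref{flow} holds almost everywhere and
\[
\frac12\into|u(t)|^2+\theta\int_s^t\!\!\into S:Du\le\frac12\into|u(s)|^2
\]
for $s=0$, for a.e.\ $s>0$, and for all $t\ge s$.\\[-2mm]
\item {\bf (Theorem \ref{thm:non})} For a dense set of data there are infinitely many global weak solutions that satisfy this inequality with $\theta=1$ and $s=0$.
\end{itemize}

We are not aware of an earlier construction of weak solutions for arbitrary finite-energy data, even for $d=2$. We do not prove that $\theta=1$ can be reached for \emph{every} datum. For the periodic Euler equations, the corresponding statement was recently obtained in \cite{DW}.

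The proof is an iteration on subsolutions in the spirit of \cite{DLS}. The Reynolds stress is cancelled, on time average, by a single concentrated perturbation traveling at high speed. This mechanism is due to {\sc Bru\`e, Colombo, and Kumar} \cite{BCK}, who also remarked that it reaches integrable vorticity in the plane when it is used with the intermittent jets of \cite{BCV}; see \cite{NW} for a three-dimensional version. We use such jets in a compactly supported form, together with a temporal corrector as in \cite{CL,BCK}.

The jets destroy the flow rule, and the resulting error cannot be treated as a Reynolds stress, because an arbitrarily small perturbation of a rigid zone changes $S$ by an amount of order one. We restore the flow rule after each step by solving a monotone evolution with the additional dissipation potential $\rho\|Dz\|_\infty$. This may be seen as a dynamic version of the Br{\o}ndsted--Rockafellar principle \cite{BR}. The potential is nonlocal and rate independent. It exerts a stress of total mass at most $\rho$ at each time, and it makes the correction $z$ small in $L^1_tW^{1,1}_x$. The strain rates of the iterates therefore converge strongly in $L^1$, so that neither slip nor a singular part appears. The same potential provides the first subsolution.

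Section \ref{se:setup} fixes the notation and Section \ref{se:reg} treats the regularized evolution. The iteration is carried out in Subsection \ref{se:step}, and the two theorems are proved in Subsections \ref{se:ex} and \ref{se:non}. Two lemmas on stress fields and the construction of the jets are given in the appendices.

\section{Functional setup}\label{se:setup}

Let $\O\subset\R^d$, $d\ge2$, be nonempty, open, and bounded. We write $\Sym$ for the symmetric matrices with the Frobenius norm, $\Sym_0$ for the trace-free ones, $\|\cdot\|_q$ for $L^q$ norms in space, and $(\cdot,\cdot)$ for the scalar product of $L^2(\O;\R^d)$. The yield set $K$ is a compact convex neighborhood of $0$ in $\Sym_0$. Hence
\[
c_F|A|\le F(A)\le C_F|A|\quad\text{on }\Sym_0,\qquad |S|\le C_F\quad\text{on }K,
\]
with $c_F,C_F>0$. The plastic dissipation is $\Phi(v)=\into F(Dv)$.

Let $\V=\{\f\in C_c^\infty(\O;\R^d):\div\f=0\}$. Its closures in $L^2$ and in $W^{1,q}_0$, $1\le q<\infty$, are denoted by $H$ and $V_q$. We set
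\[
X=\Big\{\f\in\bigcap_{q<\infty}V_q: D\f\in L^\infty\Big\},\qquad
N(\f)=\begin{cases}\|D\f\|_\infty&\text{if }\f\in X,\\ \infty&\text{if }\f\in H\setminus X.\end{cases}
\]
The inequalities of Korn and Poincar\'e hold in $W_0^{1,q}$ for $1<q<\infty$ on any bounded open set. Thus $\|\f\|_{W^{1,q}}\le C_qN(\f)$ for all $q<\infty$, and the sublevel sets of $N$ are compact in $H$.

Let $J$ be an interval $[0,T]$ or $[0,T)$, possibly $[0,\infty)$. A \emph{weak solution} on $J$ with datum $u_0\in H$ is a pair $(u,S)$ with the following properties. The map $u:J\to H$ is bounded and weakly continuous, $u(t)\in V_1$ for a.e.\ $t$, and $Du\in L^1(J\times\O)$. The field $S$ is measurable and satisfies \eqref{flow} a.e. Finally,
\begin{equation}\label{weak}
(u(t),\f)+\int_0^t\!\!\into(S-u\otimes u):D\f=(u_0,\f)\qquad\forall\f\in\V,\ t\in J.
\end{equation}

For $v\in C([0,T];H)$, a bounded field $S$, and $\f\in X$, we define the distribution in time
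\[
\langle\Res(v,S),\f\rangle=\ddt(v,\f)+\into(S-v\otimes v):D\f .
\]
We write $\|\Res(v,S)\|\le\rho$ on an interval if, for each $\f\in X$, this distribution is a function on that interval whose modulus is at most $\rho(t)N(\f)$ a.e.

\section{Regularized problem}\label{se:reg}

The next result will be used with $\kappa=1$ to start the iteration, and with $\kappa=0$ to restore the flow rule.

\begin{proposition}[Evolution with a nonlocal dissipation]\label{pr:reg}
Let $I=[t_0,T]$, $z_0\in H$, $\kappa\in\{0,1\}$, and let $\rho\in C(I)$ be positive on $(t_0,T]$. Let $f:I\times\O\times\Sym_0\to[0,\infty)$ be measurable in $(t,x)$, and convex and $L$-Lipschitz in the last variable, with $f(\cdot,\cdot,0)\in L^1$. Then there are $z\in C(I;H)$ and $Q\in L^\infty(I\times\O;\Sym_0)$ such that $z(t_0)=z_0$, $\rho N(z)\in L^1(I)$, $Q\in\partial f(Dz)$ a.e., and
\begin{align}
&\Big|\ddt(z,\f)+\into(Q-\kappa z\otimes z):D\f\Big|\le\rho N(\f)\quad\text{a.e. in }I,\quad\forall\f\in X,\label{reg1}\\
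&\frac12\|z(t)\|_2^2+\int_{t_0}^t\Big(\into Q:Dz+\rho N(z)\Big)=\frac12\|z_0\|_2^2\quad\forall t\in I.\label{reg2}
\end{align}
\end{proposition}

\begin{proof}
Set $\Psi(t,z)=\into f(Dz)+\rho(t)N(z)$ for $z\in X$, and $\Psi(t,z)=\infty$ otherwise. For a.e.\ $t$ this is a lower semicontinuous function on $H$. Note also that $\into z\otimes z:Dz=0$ for $z\in X$, by density of $\V$ in $V_3$.

\smallskip
\emph{Step 1: Galerkin approximation.}
Let $Y\ne\{0\}$ be a finite-dimensional subspace of $X$ and put $\e=1/\dim Y$. Mollifying $f$ in its last variable, and $N$ on $Y$, with even kernels of small support, we get smooth convex functions with
\[
f\le f_Y\le f+\e,\quad|\nabla f_Y|\le L,\qquad N\le N_Y\le N+\e,\quad|N_Y'(z)\f|\le N(\f).
\]
Let $z_Y(t)\in Y$ start from the orthogonal projection of $z_0$ and solve the Carath\'eodory system
\begin{equation}\label{gal}
(\dot z_Y,\f)+\into(Q_Y-\kappa z_Y\otimes z_Y):D\f+\rho N_Y'(z_Y)\f=0\quad\forall\f\in Y,\qquad Q_Y=\nabla f_Y(Dz_Y).
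\end{equation}
Testing with $z_Y$ and using convexity, we obtain, for any $B\in L^1(I\times\O;\Sym_0)$,
\begin{equation}\label{galen}
\ddt\frac12\|z_Y\|_2^2+\Psi(t,z_Y)\le\into\big(f(B)-Q_Y:B\big)+C\e .
\end{equation}
The choice $B=0$ shows that $z_Y$ exists on $I$ and that
\begin{equation}\label{galbd}
\frac12\|z_Y(t)\|_2^2+\int_{t_0}^t\rho N(z_Y)\le\frac12\|z_0\|_2^2+\int_{t_0}^t\!\into f(0)+C\e .
\end{equation}

\emph{Step 2: passage to the limit.}
Since $X$ is not separable, we regard $(z_Y,Q_Y)$ as a net, with the subspaces ordered by inclusion. Along a subnet, $z_Y(t)\rightharpoonup z(t)$ in $H$ for every $t$, and $Q_Y\to Q$ weakly$^*$ in $L^\infty$. For each $\f\in X$, the functions $(z_Y,\f)$ are eventually equi-Lipschitz by \eqref{gal}, so they converge uniformly. In particular, $z$ is weakly continuous and $z(t_0)=z_0$.

Given $\lambda>0$, the compactness of $\{N\le1\}$ yields an orthogonal projection $\Pi$ onto a finite-dimensional subspace of $\V$ with $\|\f-\Pi\f\|_2\le\lambda N(\f)$. The net $\Pi z_Y$ converges uniformly, and $\int_I\rho\|z_Y-\Pi z_Y\|_2\le C\lambda$ by \eqref{galbd}. Hence $z_Y$ is a Cauchy net in $L^1(I,\rho\,\dd t;H)$. Being uniformly bounded, it converges to $z$ in $L^2(I;H)$. Now \eqref{reg1} follows from the time-integrated form of \eqref{gal}.

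By Fatou's lemma, the time integrals of $\rho N$ and of $\chi\Psi$, with $0\le\chi\in C_c^\infty(t_0,T)$, are lower semicontinuous on the metric space $L^2(I;H)$. Therefore $\rho N(z)\in L^1(I)$, and \eqref{galen} gives
\begin{equation}\label{upper}
\ddt\frac12\|z\|_2^2+\rho N(z)\le\into\big(f(B)-f(Dz)-Q:B\big)
\end{equation}
in the sense of distributions on $(t_0,T)$.

\smallskip
\emph{Step 3: the reverse inequality.}
We claim that, for all $t_0<s<t\le T$,
\begin{equation}\label{chain}
\Big|\frac12\|z(t)\|_2^2-\frac12\|z(s)\|_2^2+\int_s^t\!\!\into Q:Dz\Big|\le\int_s^t\rho N(z).
\end{equation}
We use the classical mollification argument, see \cite{Shinbrot}. Let $k_h$ be an even mollifier on $\R$. For a.e.\ $t'\in(s,t)$ we may take $\f=z(t')$ in \eqref{reg1}. Multiply by $k_h(t''-t')$, integrate by parts in $t''\in(s,t)$, and then integrate in $t'$. The term with $k_h'$ vanishes by antisymmetry, and we are left with
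\[
\Big|\int_s^t\Big(k_h(t-t')(z(t),z(t'))-k_h(s-t')(z(s),z(t'))+\into A_h:Dz\Big)\dd t'\Big|\le\int_s^t\rho_hN(z),
\]
where $A_h=k_h*(1_{(s,t)}(Q-\kappa z\otimes z))$ and $\rho_h=k_h*(1_{(s,t)}\rho)$. By weak continuity, the first two terms converge to $\frac12\|z(t)\|_2^2-\frac12\|z(s)\|_2^2$. The fields $A_h(t')$ are bounded in $L^1(\O)$ and converge there for a.e.\ $t'$. Since $N(z)\in L^1(s,t)$, dominated convergence proves \eqref{chain}.

Thus $\|z\|_2^2$ is locally absolutely continuous on $(t_0,T]$, and the left-hand side of \eqref{upper} is at least $-\into Q:Dz$. It follows that
\[
\into\big(f(B)-f(Dz)-Q:(B-Dz)\big)\ge0\quad\text{a.e. in }I
\]
for every $B$, whence $Q\in\partial f(Dz)$ a.e. Taking $B=Dz$ in \eqref{upper} on compact subintervals, we obtain the differential form of \eqref{reg2}. Finally, \eqref{galbd} gives $\limsup_{t\downarrow t_0}\|z(t)\|_2\le\|z_0\|_2$. Hence $z\in C(I;H)$, and \eqref{reg2} follows because $Q:Dz\ge-f(0)$.
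\end{proof}

\section{Rigid-plastic evolution}

We first describe the building blocks. Fix $b\in C_c^\infty(0,1)$ with $\int_0^1b^2=1$ and $b^2\le2$, and radial mollifiers $\eta_\sigma=\sigma^{-d}\eta_1(\cdot/\sigma)\ge0$ supported in $B(0,\sigma)$. A \emph{bar} is a triple $(x_0,e,\ell)$ with $|e|=1$, $\ell>0$, and $B(x_0,3\ell)\subset\O$. Given $\delta\in(0,1)$, we associate with it the path and the stress
\begin{equation}\label{bar}
\gamma(s)=x_0+(2s-1)\ell e,\qquad \Sigma(s,x)=b(s)^2\eta_{\delta\ell}(x-\gamma(s))\,e\otimes e,\qquad s\in[0,1].
\end{equation}
The following lemma is proved in Appendix \ref{se:jet}.

\begin{lemma}[Traveling jet]\label{le:jet}
There is $C_*=C_*(d)$ and, for each $\delta\in(0,1)$, a constant $C_\delta$ with the following property. Given a bar and $E>0$, for all small $\tau>0$ there are a solenoidal field $w\in C_c^\infty((0,\tau)\times\O;\R^d)$ and balls $B_t$ of a common radius, centered at $\gamma(t/\tau)$, such that, with $s=t/\tau$,
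\begin{align}
&\big|\|w(t)\|_2^2-Eb(s)^2\big|\le C_*\delta E,\label{jet1}\\
&\Big|(\partial_tw,\f)-\into\big(w\otimes w-E\Sigma(s)\big):D\f\Big|\le(C_*\delta E+o(1))N(\f)\quad\forall\f\in X,\label{jet2}\\
&\|\nabla w(t)\|_1\le C_\delta\sqrt E+o(1),\label{jet3}\\
&\|w(t)\|_1+\|\nabla w(t)\|_{L^1(\O\setminus B_t)}+|B_t|=o(1).\label{jet4}
\end{align}
Here $o(1)\to0$ as $\tau\to0$, uniformly in $t$ and $\f$.
\end{lemma}

From now on we fix
\begin{equation}\label{const}
c_0=\frac1{4d},\qquad\delta=\frac{c_0}{3(C_*+4)},\qquad C_0=10\,C_FC_\delta .
\end{equation}

\subsection{Improvement of subsolutions}\label{se:step}

Let $0<T<\infty$. A \emph{subsolution} is a triple $(v,S,g)$ such that
\begin{gather*}
v\in C([0,T];H)\cap L^1_{\rm loc}((0,T];V_1),\qquad Dv\in L^1((0,T)\times\O),\qquad S\in\partial F(Dv)\ \text{a.e.},\\
g\in C([0,T]),\qquad g>0\text{ on }(0,T],\qquad\|\Res(v,S)\|\le cg\ \text{ for some constant }c<c_0 .
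\end{gather*}
Its total energy is
\[
\En(t)=\frac12\|v(t)\|_2^2+g(t)+\int_0^t\big(\Phi(v)+C_0\sqrt g\big).
\]
Here $g$ is the kinetic energy reserved for later perturbations, and $C_0\sqrt g$ covers their dissipation. In the plane this dissipation does not vanish as the jets concentrate.

\begin{proposition}[Inductive step]\label{pr:step}
Let $(v,S,g)$ be a subsolution and $\e_0>0$. There is a subsolution $(v_+,S_+,g_+)$, with total energy $\En_+$, which coincides with $(v,S,g)$ near $t=0$ and has the following properties:
\begin{enumerate}[a)]
\item $\int_0^Tg_+\le\frac9{10}\int_0^Tg$;
\item $\int_0^T\big(\|v_+-v\|_2+\|\nabla(v_+-v)\|_1\big)\le C\int_0^T\sqrt g$, with $C=C(d)$;
\item $\En_+-\En$ is nonincreasing;
\item $\big|\frac12\|v_+\|_2^2+g_+-\frac12\|v\|_2^2-g\big|\le\e_0$ on $[0,T]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $a\in(0,T)$ with $\int_0^ag\le\frac1{20}\int_0^Tg$. Nothing will be changed on $[0,a/2]$, and $g$ has a positive minimum on $[a/2,T]$. The construction depends on parameters $\e,h>0$ and $k\in\mathbb N$. In this proof, $o(1)$ denotes a quantity that tends to zero, uniformly in time, when first $k\to\infty$, then $h\to0$, and then $\e\to0$.

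\smallskip
\emph{Step 1: averaging in time.}
For $h<a/4$ let $v^h(t)=\frac1h\int_{t-h}^tv$, and use the same notation for other functions. Take $\zeta\in C^\infty([0,T];[0,1])$ with $\zeta=0$ on $[0,a/2]$ and $\zeta=1$ on $[a,T]$, and set
\[
\bar v=(1-\zeta)v+\zeta v^h,\qquad\bar S=(1-\zeta)S+\zeta S^h .
\]
Then $\bar S\in K$, $\bar S\to S$ in $L^1$, and $\bar v-v\to0$ in $C([0,T];H)\cap L^1(0,T;V_1)$. Consequently,
\begin{equation}\label{gap1}
\int_0^T\!\!\into\big(F(D\bar v)-\bar S:D\bar v\big)=o(1).
\end{equation}
Writing $r_\f=\langle\Res(v,S),\f\rangle$, we have
\[
\langle\Res(\bar v,\bar S),\f\rangle=(1-\zeta)r_\f+\zeta r_\f^h+\zeta'(v^h-v,\f)+\into\big((1-\zeta)v\otimes v+\zeta(v\otimes v)^h-\bar v\otimes\bar v\big):D\f .
\]
Since $v$ and $g$ are uniformly continuous, this gives
\begin{equation}\label{res1}
\|\Res(\bar v,\bar S)\|\le cg+o(1).
\end{equation}
On $[a,T]$ we have $\bar v\in C^1([a,T];H)$ and $\bar S\in C([a,T];L^1)$. Applying the Riesz theorem in $V_2$ to $\partial_t\bar v$, we can therefore write
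\[
\langle\Res(\bar v,\bar S),\f\rangle=\into R(t):D\f,\qquad R\in C([a,T];L^1(\O;\Sym)).
\]
By continuity, \eqref{res1} holds at every $t\in[a,T]$. We take $h$ so small that its right-hand side is less than $c_0g$ there.

\smallskip
\emph{Step 2: the perturbation.}
Divide $[a,T]$ into finitely many intervals $I_i=[t_i,t_{i+1}]$ so short that, with $g_i=g(t_i)$ and $E_i=g_i/2$,
\begin{equation}\label{freeze}
|g-g_i|\le\delta g_i,\qquad\|R-R(t_i)\|_1\le\delta E_i\qquad\text{on }I_i .
\end{equation}
By Lemma \ref{le:dual}, there is a field $R_i$ with $\|R_i\|_1\le c_0g_i$ that acts on $X$ as $R(t_i)$ does. Since $\into(\tr R_i+d|R_i|)\le2dc_0g_i=E_i$, we can choose a constant $\lambda_i\ge0$ such that
\[
P_i=R_i+(|R_i|+\lambda_i)\,{\rm Id}
\]
satisfies $\into\tr P_i=E_i$. The field $P_i$ is positive semidefinite and also acts on $X$ as $R(t_i)$ does. Lemma \ref{le:bars} provides $m_i$ bars, with stresses $\Sigma_{ij}$, such that
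\begin{equation}\label{barsapp}
\|P_i-E_i\bar\Sigma_i\|_1\le\delta E_i,\qquad\bar\Sigma_i=\frac1{m_i}\sum_{j=1}^{m_i}\int_0^1\Sigma_{ij}(s)\,\dd s .
\end{equation}

Split $I_i$ into $k$ \emph{cycles} of equal length, and each cycle into $m_i$ \emph{slots} of equal length. Let $s=s(t)\in[0,1]$ be the relative position of $t$ in its slot. On the $j$th slot of each cycle, let $w$ be the time translate of the jet of Lemma \ref{le:jet} for the $j$th bar and the energy $E_i$, and put
\[
\Theta(t)=E_i\big(\Sigma_{ij}(s)-\bar\Sigma_i\big).
\]
The field $\Theta$ has mean zero over each cycle, and $\div\Theta(t)$ ranges in a compact subset of $L^2$ that does not depend on $k$. As $\V$ is dense in $H$, there is an $L^2$-orthogonal projection $\Pi$ onto a finite-dimensional subspace of $\V$, independent of $k$, with
\begin{equation}\label{proj}
|(\div\Theta-\Pi\div\Theta,\f)|\le\delta E_iN(\f)\quad\text{on }I_i,\quad\forall\f\in X.
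\end{equation}
Set $w_o(t)=-\int_a^t\Pi\div\Theta$. Then $\|w_o(t)\|_{C^1}=O(1/k)$. We extend $w$ and $w_o$ by zero to $[0,a]$ and define
\[
y=\bar v+w+w_o\in C([0,T];H).
\]
Let $\hat S$ be a measurable selection of $\partial F(Dy)$ on $\{t>a,\ x\in B_t\}$, and let $\hat S=\bar S$ elsewhere. Then $\hat S\in K$, and \eqref{gap1} and \eqref{jet4} yield
\begin{equation}\label{gap2}
\mathcal G:=\int_0^T\!\!\into\big(F(Dy)-\hat S:Dy\big)=o(1).
\end{equation}
Note that $\mathcal G$ does not depend on $\e$.

\smallskip
\emph{Step 3: the residual.}
The set $\{\bar v(t)\}$ is compact in $L^2$, while $w(t)$ is bounded in $L^2$ and tends to zero in $L^1$. Hence $\into|\bar v||w|=o(1)$, and
\begin{equation}\label{cross}
\|y\otimes y-\bar v\otimes\bar v-w\otimes w\|_1+\|\hat S-\bar S\|_1=o(1).
\end{equation}
On $I_i$ we have the identity
\begin{align*}
\langle\Res(y,\hat S),\f\rangle={}&\into(R-R(t_i)):D\f+\into(P_i-E_i\bar\Sigma_i):D\f+(\div\Theta+\partial_tw_o,\f)\\
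&+\Big[(\partial_tw,\f)-\into\big(w\otimes w-E_i\Sigma_{ij}(s)\big):D\f\Big]\\
&+\into\big(\hat S-\bar S-y\otimes y+\bar v\otimes\bar v+w\otimes w\big):D\f .
\end{align*}
The five terms are bounded by \eqref{freeze}, \eqref{barsapp}, \eqref{proj}, \eqref{jet2}, and \eqref{cross}, respectively. Thus
\begin{equation}\label{res2}
\|\Res(y,\hat S)\|\le(C_*+3)\delta E_i+o(1)\quad\text{on }I_i .
\end{equation}

\emph{Step 4: restoring the flow rule.}
We apply Proposition \ref{pr:reg} on $[a/2,T]$ with $z_0=0$, $\kappa=0$, $\rho=\e$, and
\[
f(B)=F(Dy+B)-\hat S:(Dy+B).
\]
This integrand is nonnegative because $\hat S\in K$. Extend $z$ and $Q$ by zero to $[0,a/2]$ and set
\[
v_+=y+z,\qquad S_+=\hat S+Q .
\]
Then $S_+\in\partial F(Dv_+)$ a.e. Since $Q:Dz\ge-f(0)$, the identity \eqref{reg2} gives
\[
\frac12\|z(t)\|_2^2+\e\int_0^tN(z)\le\mathcal G .
\]
By \eqref{gap2} and the order of the limits, $z=o(1)$ in $C([0,T];H)\cap L^1(0,T;V_1)$. By \eqref{reg1}, the residuals of $(v_+,S_+)$ and $(y,\hat S)$ differ by at most $\e+\|v_+\otimes v_+-y\otimes y\|_1=o(1)$. We have obtained
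\begin{gather}
\|\Res(v_+,S_+)\|\le\begin{cases}cg+o(1)&\text{on }(a/2,a),\\(C_*+3)\delta E_i+o(1)&\text{on }I_i,\end{cases}\label{res3}\\
v_+-v-w=o(1)\quad\text{in }C([0,T];H)\cap L^1(0,T;V_1).\label{diff}
\end{gather}
Property b) follows from \eqref{diff}, \eqref{jet1}, and \eqref{jet3}.

\smallskip
\emph{Step 5: the new reserve.}
Let $\tilde g=g+\frac12\|v\|_2^2-\frac12\|v_+\|_2^2$. By \eqref{cross} and \eqref{diff}, $\tilde g=g-\frac12\|w\|_2^2+o(1)$. Using \eqref{jet1}, \eqref{freeze}, and \eqref{const}, we find on $I_i$
\[
\Big|\tilde g-g_i\Big(1-\frac{b(s)^2}4\Big)\Big|\le\frac{(C_*+4)\delta}4\,g_i+o(1)\le\frac{g_i}{50}.
\]
Hence $\tilde g\ge0.48\,g_i$ on $I_i$, and the mean of $\tilde g$ over each slot is at most $0.77\,g_i$. Also $\delta\le1/96$, so that $g\ge\frac{95}{96}g_i$. By Jensen's inequality, the mean of $\sqrt g-\sqrt{\tilde g}$ over each slot is at least $\sqrt{g_i}/10$.

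Now define
\[
\Lambda(t)=\int_0^t\big(\Phi(v_+)-\Phi(v)+C_0\sqrt{\tilde g}-C_0\sqrt g\big),\qquad\xi(t)=\Lambda(t)-\min_{[0,t]}\Lambda .
\]
By \eqref{diff} and \eqref{jet3}, there is a function $\alpha$ with $\|\alpha\|_{L^1(0,T)}=o(1)$ such that $\Lambda'\le\alpha$ on $(0,a)$ and
\[
\Lambda'\le\alpha+\big[C_FC_\delta\sqrt{g_i}-C_0(\sqrt g-\sqrt{\tilde g})\big]\quad\text{on }I_i .
\]
The bracket is bounded and, by the choice of $C_0$, has nonpositive mean over every slot. As the slots have length $O(1/k)$, we conclude that
\[
0\le\xi(t)=\max_{t'\le t}\int_{t'}^t\Lambda'=o(1).
\]
We set $g_+=\tilde g-\xi$. Then d) holds. Moreover, $g_+=g$ on $[0,a/2]$, $g_+=g+o(1)$ on $[a/2,a]$, and $g_+\ge g_i/3$ on $I_i$. Since $(C_*+4)\delta E_i=c_0g_i/6$, estimate \eqref{res3} shows that $(v_+,S_+,g_+)$ is a subsolution. Next,
\[
\int_0^Tg_+\le\int_0^ag+\frac45\int_a^Tg+o(1),
\]
which gives a). Finally,
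\[
\En_+(t)-\En(t)=\min_{[0,t]}\Lambda+C_0\int_0^t\big(\sqrt{g_+}-\sqrt{\tilde g}\big)
\]
is nonincreasing because $g_+\le\tilde g$. This is c).
\end{proof}

\subsection{Existence for all data}\label{se:ex}

Iterating Proposition \ref{pr:step} produces a solution whose excess of energy is controlled by an arbitrary function $g$.

\begin{proposition}[Solutions with a prescribed reserve]\label{pr:sol}
Let $u_0\in H$ and $\e>0$, and let $g\in C([0,T])$ be positive on $(0,T]$. Set $G(t)=g(t)+C_0\int_0^t\sqrt g$. There is a weak solution on $[0,T]$ with datum $u_0$ such that
\begin{align}
\tfrac12\|u(t)\|_2^2+\int_0^t\Phi(u)&\le\tfrac12\|u_0\|_2^2+G(t)&&\text{for all }t,\label{sol1}\\
\tfrac12\|u(t)\|_2^2+\int_s^t\Phi(u)&\le\tfrac12\|u(s)\|_2^2+G(t)-G(s)&&\text{for a.e. $s$ and all }t\ge s.\label{sol2}
\end{align}
Moreover, there is $v\in C([0,T];H)$ with $v(0)=u_0$ such that
\begin{equation}\label{sol3}
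\big|\tfrac12\|u(t)\|_2^2-\tfrac12\|v(t)\|_2^2-g(t)\big|\le\e\quad\text{for a.e. }t.
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition \ref{pr:reg} on $[0,T]$ with $z_0=u_0$, $f=F$, $\kappa=1$, and $\rho=c_0g/2$, and call the result $(v_0,S_0)$. With $g_0=g$, this is a subsolution. By \eqref{reg2}, the function $\En_0-G$ is nonincreasing and equals $\frac12\|u_0\|_2^2$ at $t=0$.

Proposition \ref{pr:step}, with $\e_0=2^{-j}\e$ at the $j$th step, yields subsolutions $(v_j,S_j,g_j)$ with $v_j(0)=u_0$. By c), each $\En_j-G$ has the same two properties as $\En_0-G$. In particular, $\|v_j\|_2$ and $g_j$ are uniformly bounded. By a), b), and H\"older's inequality,
\[
\sum_j\int_0^T\big(\sqrt{g_j}+\|v_{j+1}-v_j\|_2+\|\nabla(v_{j+1}-v_j)\|_1\big)<\infty .
\]
Hence $g_j\to0$ a.e., and there is $u$ such that $v_j-u\to0$ in $L^2(0,T;H)\cap L^1(0,T;V_1)$ and in $H$ for a.e.\ $t$. For $\f\in\V$ the functions $(v_j,\f)$ are equi-Lipschitz. We may thus assume that $u$ is weakly continuous and that $v_j(t)\rightharpoonup u(t)$ for every $t$.

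Along a subsequence, $S_j\to S$ weakly$^*$ in $L^\infty$, and $S\in K$ a.e. Since $Dv_j\to Du$ strongly in $L^1$, the identity $S_j:Dv_j=F(Dv_j)$ passes to the limit and gives \eqref{flow}. The bound $\|\Res(v_j,S_j)\|\le c_0g_j$ gives \eqref{weak}. The inequalities \eqref{sol1} and \eqref{sol2} follow from the monotonicity of $\En_j-G$, by strong convergence at time $s$ and weak lower semicontinuity at time $t$. Finally, d) gives \eqref{sol3} with $v=v_0$.
\end{proof}

As long as the medium moves, the excess $G$ can be absorbed in a small fraction of the dissipation.

\begin{theorem}[Global existence]\label{thm:ex}
For every $u_0\in H$ and $\theta\in(0,1)$ there is a weak solution on $[0,\infty)$ with datum $u_0$ such that
\begin{equation}\label{theta}
\frac12\|u(t)\|_2^2+\theta\int_s^t\Phi(u)\le\frac12\|u(s)\|_2^2
\end{equation}
for $s=0$, for a.e.\ $s>0$, and for all $t\ge s$. In particular, $u(t)\to u_0$ strongly in $H$ as $t\downarrow0$.
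\end{theorem}

\begin{proof}
We first find such a solution on a short interval. If $u_0=0$, take $u=0$ and $S=0$. Otherwise choose $\f\in\V$ with $(u_0,\f)=2$. The diagonal tensor with entries $A_{ii}=-\int_{-\infty}^{x_i}\f_i\,\dd x_i$ is smooth and bounded, and $\div A=-\f$. Hence $(v,\f)=\into A:Dv$ for $v\in V_1\cap H$. It follows that there is $m>0$ such that $\Phi(v)\ge m$ whenever $(v,\f)\ge1$.

Apply Proposition \ref{pr:sol} on $[0,1]$ with $g(t)=\lambda t$, where $\lambda>0$ satisfies $\lambda+C_0\sqrt\lambda\le(1-\theta)m$. By weak continuity, $(u(t),\f)\ge1$ on some interval $[0,T_1)$. There we have $G'\le(1-\theta)\Phi(u)$ a.e. Since $G(0)=0$, inequality \eqref{theta} on $[0,T_1)$ follows from \eqref{sol1} and \eqref{sol2}.

Now order by extension the weak solutions with datum $u_0$ that are defined on intervals $[0,T)$ and satisfy \eqref{theta}. The union of a chain is again such a solution, since \eqref{theta} bounds $\|u\|_2$ and the $L^1$ norm of $Du$. By Zorn's lemma there is a maximal element. Suppose that its lifespan $T$ is finite. By \eqref{weak}, $u(t)$ has a weak limit $u_T\in H$ as $t\uparrow T$, and \eqref{theta} extends to $t=T$ by lower semicontinuity. Appending a local solution with datum $u_T$ preserves both \eqref{weak} and \eqref{theta}. This contradicts maximality, so $T=\infty$.
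\end{proof}

\subsection{Nonuniqueness}\label{se:non}

As in \cite{BMS}, we call a weak solution a \emph{Leray--Hopf solution} if
\[
\frac12\|u(t)\|_2^2+\int_0^t\Phi(u)\le\frac12\|u_0\|_2^2\qquad\forall t\ge0 .
\]
The inequality is imposed from the initial time only.

\begin{theorem}[Nonuniqueness of Leray--Hopf solutions]\label{thm:non}
The data that admit infinitely many Leray--Hopf solutions on $[0,\infty)$, with distinct velocities, are dense in $H$.
\end{theorem}

\begin{proof}
Fix $\bar u\in H$ and $\nu>0$, and put $\lambda=C_0\sqrt\nu+1$ and $T=\nu/(2\lambda)$. Let $u$ be given by Proposition \ref{pr:sol} for the datum $\bar u$ and the reserve $g(t)=\nu-\lambda t$. Then $G(0)=\nu$ and $G'\le-1$. By \eqref{sol1} and weak continuity, $\limsup_{s\downarrow0}\|u(s)-\bar u\|_2^2\le2\nu$. Choose $s<T/2$ for which \eqref{sol2} holds and $\|u(s)-\bar u\|_2^2\le3\nu$. We take $u_0=u(s)$ as datum and $s$ as initial time. By \eqref{sol2},
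\[
\frac12\|u(t)\|_2^2+\int_s^t\Phi(u)\le\frac12\|u_0\|_2^2-(t-s)\qquad\text{on }[s,T].
\]
Thus the energy inequality holds on $[s,T]$, with a margin of at least $T/2$ at time $T$.

For $0<\beta<T/8$, continue from $u(T)$ by Proposition \ref{pr:sol} with $g\equiv\beta$ and $\e=\beta/2$, on an interval so short that $G\le T/4$. Then continue for all later times by Theorem \ref{thm:ex}, with $\theta$ such that $(\theta^{-1}-1)\frac12\|u_0\|_2^2\le T/4$. Each continuation uses at most $T/4$ of the margin, so we obtain a global Leray--Hopf solution $u_\beta$.

By \eqref{sol3}, all essential limit values of $\frac12\|u_\beta(t)\|_2^2-\frac12\|u(T)\|_2^2$ as $t\downarrow T$ lie in $[\beta/2,3\beta/2]$. The choices $\beta=4^{-n}$, with $n$ large, therefore give distinct velocities.
\end{proof}

\appendix

\section{Auxiliary results}

The two lemmas below were used in Step 2 of the proof of Proposition \ref{pr:step}.

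\begin{lemma}[Choice of a representative]\label{le:dual}
Let $R\in L^1(\O;\Sym)$ and $\rho\ge0$ satisfy $|\into R:D\f|\le\rho N(\f)$ for all $\f\in X$. For every $\rho'>\rho$ there is $R'\in L^1(\O;\Sym)$ with $\|R'\|_1\le\rho'$ and $\into(R-R'):D\f=0$ for all $\f\in X$.
\end{lemma}

\begin{proof}
By Korn's inequality, $D$ maps $V_q$ injectively onto a closed, hence weakly closed, subspace of $L^q$ for $1<q<\infty$. Therefore $DX=L^\infty\cap\bigcap_{q>1}DV_q$ is weakly$^*$ closed in $L^\infty(\O;\Sym)$. If $\mathcal Z\subset L^1(\O;\Sym)$ is its preannihilator, then $DX$ is the dual of $L^1/\mathcal Z$. The quotient norm of $R$ is thus at most $\rho$.
\end{proof}

\begin{lemma}[Approximation by bars]\label{le:bars}
Fix $\delta\in(0,1)$. Every positive semidefinite $P\in L^1(\O;\Sym)$ with $\into\tr P=1$ is an $L^1$ limit of arithmetic means of fields $\int_0^1\Sigma(s)\,\dd s$, with $\Sigma$ as in \eqref{bar}.
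\end{lemma}

\begin{proof}
Since repetitions are allowed, the closure $\mathcal C$ of these means is convex. For a bar $(x_0,e,\ell)$ we have $\int_0^1\Sigma(s,x)\,\dd s=\beta_{e,\ell}(x-x_0)\,e\otimes e$, where $\beta_{e,\ell}$ is a smooth probability density supported in $B(0,2\ell)$. Let $q\in C_c(\O)$ be a probability density. Averaging over $x_0$ shows that $(q*\beta_{e,\ell})\,e\otimes e\in\mathcal C$ for small $\ell$. Letting $\ell\to0$, we get $q\,e\otimes e\in\mathcal C$, and by density this holds for every probability density $q\in L^1(\O)$. The spectral theorem now gives the claim for simple functions $P$, and these are dense.
\end{proof}

\section{Construction of the jet}\label{se:jet}

\begin{proof}[Proof of Lemma \ref{le:jet}]
After a rotation we may assume that $e=e_1$.

\smallskip
\emph{Step 1: the profile.}
Fix $\omega_0\in C_c^\infty(\R^d)$ with $\|\partial_2^2\omega_0\|_2=1$. For $L\ge1$ let $\omega(x)=L^{-1/2}\omega_0(x_1/L,x_2,\dots,x_d)$ and
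\[
\psi=\partial_2^2\omega,\qquad A=\partial_2\omega\,(e_1\otimes e_2+e_2\otimes e_1)-2\partial_1\omega\,e_2\otimes e_2,\qquad W=\div A=\psi e_1-\partial_1\partial_2\omega\,e_2 .
\]
Then $\div W=0$ and $\|\psi\|_2=1$. Each of the three norms below is $O(L^{-1/2})$, so we can fix $L=L(\delta)$ with
\begin{equation}\label{profile}
\|W-\psi e\|_2\le\delta,\qquad\|\psi^2\|_2\le\delta,\qquad\|\partial_1A\|_1\le\delta .
\end{equation}

\emph{Step 2: the field.}
Let $\mu=2\ell/\tau$ be the speed of $\gamma(t/\tau)$, and define $r$ by $\mu^2r^d=E$. Then $\mu\to\infty$ and $r\to0$ as $\tau\to0$. With $\xi=(x-\gamma(s))/r$ and $b=b(s)$, set
\[
w_1=\mu bW(\xi),\qquad U=\mu b^2\psi(\xi)^2e,\qquad M=\mu^2b^2\psi(\xi)^2e\otimes e .
\]
Write $\eta=\eta_{\delta\ell}$. Let $\Gamma_0$ be the fundamental solution of $\Delta$ and $\Gamma=\Gamma_0-\eta*\Gamma_0$. By the mean value property, $\Gamma$ vanishes outside $B(0,\delta\ell)$. By scaling, $\|\nabla\Gamma\|_1\le C\delta\ell$. We define
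\[
w=w_1+w_2,\qquad w_2=(\Delta-\nabla\div)(\Gamma*U)=U-\eta*U-\nabla\div(\Gamma*U).
\]
For small $\tau$, the field $w$ is smooth, solenoidal, and compactly supported in $(0,\tau)\times B(x_0,3\ell)$. Moreover, $w_2=\mathbb P(U-\eta*U)$, where $\mathbb P$ is the Leray projection of $\R^d$. By \eqref{profile}, $\|w_2\|_2\le2\|U\|_2\le4\delta\sqrt E$, and hence $\|w-\mu b\psi(\xi)e\|_2\le6\delta\sqrt E$. It follows that
\begin{equation}\label{wM}
\|w\otimes w-M\|_1\le C\delta E .
\end{equation}
Since $\int\tr M=Eb^2$, this proves \eqref{jet1}.

\smallskip
\emph{Step 3: the equation.}
Differentiating in time, we find
\begin{align*}
\partial_tw_1&=\div R_1,& R_1&=\frac{\mu r}\tau\,b'A(\xi)-\mu^2b\,(\partial_1A)(\xi),\\
\partial_tU&=q-\div M,& q&=\frac\mu\tau\,(b^2)'\psi(\xi)^2e .
\end{align*}
As $1/\tau=\mu/(2\ell)$, we have $\|R_1\|_1\le2\delta E+O(r)$ and $\|q\|_1\le CE/\ell$. Furthermore,
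\[
q-\eta*q=\Delta(\Gamma*q)=\div R_2-\nabla\div(\Gamma*q),\qquad R_2=2D(\Gamma*q),
\]
and $\|R_2\|_1\le2\|\nabla\Gamma\|_1\|q\|_1\le C\delta E$. Altogether,
\[
\partial_tw+\div(w\otimes w-E\Sigma)+\nabla\pi=\div\big(R_1+R_2+(w\otimes w-M)+(\eta*M-E\Sigma)\big)
\]
for some $\pi(t)\in C_c^\infty(\O)$. All tensors here are symmetric and compactly supported in $\O$. Since $r^{-d}\psi(\cdot/r)^2$ is an approximate identity, $\|\eta*M-E\Sigma\|_1=o(1)$. Testing with $\f\in X$ and using \eqref{wM}, we obtain \eqref{jet2}. The constants $C$ in Steps 2 and 3 depend only on $d$ and on the fixed functions $b$ and $\eta_1$.

\smallskip
\emph{Step 4: the gradient.}
We can write
\[
w=\mu Z_s(\xi)-\mathbb P(\eta*U),\qquad Z_s=bW+b^2\,\mathbb P(\psi^2e).
\]
Since $\|U\|_1\le2E/\mu\to0$, the term $\mathbb P(\eta*U)$ tends to zero in every $H^m(\R^d)$, and hence in $C^1$. As $W$ and $\psi$ are smooth and compactly supported,
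\[
|Z_s(\xi)|\le C(\delta)(1+|\xi|)^{-d},\qquad|\nabla Z_s(\xi)|\le C(\delta)(1+|\xi|)^{-d-1}.
\]
Therefore
\[
\|\nabla w\|_1\le\mu r^{d-1}\|\nabla Z_s\|_{L^1(\R^d)}+o(1)\le C_\delta\sqrt E\,r^{d/2-1}+o(1),
\]
which gives \eqref{jet3} because $d\ge2$. Finally, take $B_t=B(\gamma(s),\sqrt r)$. The same decay estimates give
\[
\|\nabla w\|_{L^1(\O\setminus B_t)}=O(\sqrt r)+o(1),\qquad\|w\|_1=O(r^{d/2}|\log r|)+o(1),
\]
and \eqref{jet4} follows.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AF}
{\sc A.~Abbatiello and E.~Feireisl}, {\em On a class of generalized solutions to equations describing incompressible viscous fluids}, Ann. Mat. Pura Appl., 199 (2020), 1183--1195.

\bibitem{BR}
{\sc A.~Br{\o}ndsted and R.~T. Rockafellar}, {\em On the subdifferentiability of convex functions}, Proc. Amer. Math. Soc., 16 (1965), 605--611.

\bibitem{BCK}
{\sc E.~Bru\`e, M.~Colombo, and A.~Kumar}, {\em Flexibility of two-dimensional Euler flows with integrable vorticity}, arXiv:2408.07934.

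\bibitem{BCV}
{\sc T.~Buckmaster, M.~Colombo, and V.~Vicol}, {\em Wild solutions of the Navier--Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1}, J. Eur. Math. Soc., 24 (2022), 3333--3378.

\bibitem{BGMS}
{\sc M.~Bul\'\i\v{c}ek, P.~Gwiazda, J.~M\'alek, and A.~\'Swierczewska-Gwiazda}, {\em On unsteady flows of implicitly constituted incompressible fluids}, SIAM J. Math. Anal., 44 (2012), 2756--2801.

\bibitem{BMS}
{\sc J.~Burczak, S.~Modena, and L.~Sz\'ekelyhidi}, {\em Non uniqueness of power-law flows}, Comm. Math. Phys., 388 (2021), 199--243.

\bibitem{CL}
{\sc A.~Cheskidov and X.~Luo}, {\em Sharp nonuniqueness for the Navier--Stokes equations}, Invent. Math., 229 (2022), 987--1054.

\bibitem{DLS}
{\sc C.~De Lellis and L.~Sz\'ekelyhidi}, {\em On admissibility criteria for weak solutions of the Euler equations}, Arch. Ration. Mech. Anal., 195 (2010), 225--260.

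\bibitem{DW}
{\sc J.~Demmel and E.~Wiedemann}, {\em Global existence of admissible weak solutions for the incompressible Euler equations}, arXiv:2612.15427.

\bibitem{DRW}
{\sc L.~Diening, M.~R\r{u}\v{z}i\v{c}ka, and J.~Wolf}, {\em Existence of weak solutions for unsteady motions of generalized Newtonian fluids}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 9 (2010), 1--46.

\bibitem{DL}
{\sc G.~Duvaut and J.-L. Lions}, {\em Inequalities in Mechanics and Physics}, Springer, Berlin, 1976.

\bibitem{Hill}
{\sc R.~Hill}, {\em The Mathematical Theory of Plasticity}, Clarendon Press, Oxford, 1950.

\bibitem{Lions}
{\sc J.-L. Lions}, {\em Remarks on some nonlinear evolution problems arising in Bingham flows}, Israel J. Math., 13 (1972), 155--172.

\bibitem{LM}
{\sc S.~Luckhaus and J.~M\'alek}, {\em On an evolutionary nonlinear fluid model in the limiting case}, Math. Bohem., 126 (2001), 421--428.

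\bibitem{NW}
{\sc Q.-H. Nguyen and Z.~Wang}, {\em Flexibility for the three-dimensional Navier--Stokes equations via moving Hill vortices}, arXiv:2608.20068.

\bibitem{Shinbrot}
{\sc M.~Shinbrot}, {\em The energy equation for the Navier--Stokes system}, SIAM J. Math. Anal., 5 (1974), 948--954.

\end{thebibliography}
\end{document}
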